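\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\interior{\operatorname{int}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\D{\mathbb{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The dimension of the boundary of a periodic Fatou component of a hyperbolic entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a periodic Fatou component of a hyperbolic transcendental entire function $f$. We show that $\partial U$ has Hausdorff dimension less than $2$ if and only if the set of escaping points in $\partial U$ does. This answers a question of Bergweiler and Ding, who proved for a class of functions of finite order that the latter set has dimension $1$. We also extend their theorem to infinite order. If $f$ satisfies their regularity condition, and if both finite and infinite degrees occur along the cycle of $U$, then the dimension of this set lies between $1$ and $\limsup_{r\to\infty}\log\log\log M(r,f)/\log\log r$. The upper bound is sharp. If instead all degrees are infinite and the order is finite, the dimension is $2$.
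\end{abstract}

\section{Introduction}\label{intro}
For a transcendental entire function $f$ we write $F(f)$ for the Fatou set, $J(f)$ for the Julia set and $I(f)$ for the set of points whose iterates tend to $\infty$. For $M>0$, let $I(f,M)$ consist of the points $z$ with $\liminf_{n\to\infty}|f^n(z)|\geq M$. Let $S(f)$ be the closure of the set of critical and finite asymptotic values. The function $f$ is \emph{hyperbolic} if $S(f)$ is bounded and contained in attracting basins. Hausdorff dimension is denoted by $\dim$.

Let $U_0,\dots,U_{p-1}$ be a cycle of Fatou components of a hyperbolic function, with indices taken modulo $p$. The map $f\colon U_j\to U_{j+1}$ is either proper, of some degree $d_j$, or takes all values but at most one infinitely often, in which case we put $d_j:=\infty$. If all $d_j$ are finite, then the $U_j$ are bounded quasidisks. For these facts see \cite[Proposition~2.8 and Theorem~1.10]{BFR}. We call the cycle \emph{mixed} if some $d_j$ are finite and some are infinite.

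The first mixed cycles to be studied were those of $f(z)=\lambda e^z$ with $p\geq2$. For a component $U$ of such a cycle, Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ} proved that
\begin{equation}\label{exp}
\dim(\partial U\cap I(f))=1<\dim\partial U<2 .
\end{equation}
Their last inequality rests on the estimate $\dim(J(f)\setminus I(f))<2$ of Urba\'nski and Zdunik \cite{UZ}. This estimate fails for some hyperbolic functions of finite order \cite{R14}. The inequality $\dim\partial U>1$ is now known for all periodic Fatou components of hyperbolic functions, by work of Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik \cite[Theorems~A and~C]{BKMPZ}.

Bergweiler and Ding \cite{BD} generalized the equality in \eqref{exp}. They assumed that there are $\beta,R>0$ and, on each component of $\{z\colon|f(z)|>R\}$, a branch of $\log f$ such that
\begin{equation}\label{reg}
\left|\frac{zf'(z)}{f(z)}\right|\geq\beta|\log f(z)| .
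\end{equation}
Their theorem says that if, in addition, $f$ has finite order, $p\geq2$, and $S(f)$ is a finite subset of one component of an attracting cycle, then every component $U$ of that cycle satisfies
\[
\lim_{M\to\infty}\dim(\partial U\cap I(f,M))=1 .
\]
They left open whether $\dim\partial U<2$ under these hypotheses. Bergweiler, Cui and Wang \cite{BCW} have since derived $\dim(J(f)\setminus I(f))<2$ from \eqref{reg} for functions with finitely many tracts. However, they require $S(f)$ to lie in the immediate basin of a fixed point, which excludes $p\geq2$.

Our first result answers the question. It needs no hypothesis besides hyperbolicity.

\begin{theorem}\label{thm1}
Let $U$ be a periodic Fatou component of a hyperbolic transcendental entire function $f$. Then
\begin{equation}\label{lim}
\lim_{M\to\infty}\dim(\partial U\cap I(f,M))=\dim(\partial U\cap I(f)),
\end{equation}
and $\dim\partial U<2$ if and only if $\dim(\partial U\cap I(f))<2$.
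\end{theorem}

Next we determine how far the finite order hypothesis can be relaxed. With $M(r,f):=\max_{|z|=r}|f(z)|$, put
\[
q(f):=\limsup_{r\to\infty}\frac{\log\log\log M(r,f)}{\log\log r}.
\]
This scale of growth was used in \cite{BKS} to bound $\dim J(f)$ from below. If $S(f)$ is bounded, then $q(f)\geq1$, with equality for functions of finite order.

\begin{theorem}\label{thm2}
Let $f$ be a hyperbolic transcendental entire function satisfying \eqref{reg}, and let $U$ belong to a mixed cycle. Then
\[
1\leq\dim(\partial U\cap I(f))=\lim_{M\to\infty}\dim(\partial U\cap I(f,M))\leq q(f).
\]
If $q(f)<2$, then $\dim\partial U<2$.
\end{theorem}

In the situation of \cite{BD}, one $d_j$ is infinite and the others equal $1$. So Theorem~\ref{thm2} contains the theorem of Bergweiler and Ding, and all of \eqref{exp} holds whenever $q(f)=1$. The set $S(f)$ may now be infinite and may meet several components and several basins. There may also be infinitely many tracts.

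The bound $q(f)$ is attained throughout its non-trivial range.

\begin{example}\label{ex}
For each $q\in(1,2]$ there is a hyperbolic function $f$ satisfying \eqref{reg}, with a mixed cycle of period $3$, such that
\[
\dim(\partial U_j\cap I(f))=q(f)=q \quad\text{for all } j.
\]
\end{example}

Thus neither the condition $q(f)=1$ for \eqref{exp} nor the condition $q(f)<2$ for $\dim\partial U<2$ can be replaced by a weaker bound on $q(f)$. The singular values in the example lie in two components. We do not determine the best bound for $q(f)>1$ when they are confined to one.

For finite order, the remaining type of cycle can also be settled. The following result was stated in \cite[Example~1.2]{BD} for one particular function.

\begin{theorem}\label{thm3}
Let $f$ be a hyperbolic transcendental entire function of finite order satisfying \eqref{reg}. If $d_j=\infty$ for all $j$, then $\dim(\partial U_j\cap I(f))=2$ for all $j$.
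\end{theorem}

For hyperbolic functions of finite order satisfying \eqref{reg} we thus have a trichotomy. The set $\partial U\cap I(f)$ is empty, has dimension $1$ or has dimension $2$ according as none, some but not all, or all of the $d_j$ are infinite. Moreover, $\dim\partial U<2$ precisely in the first two cases.

The proofs use the inverse branches of $f^p$ that preserve $U$. We lift them to the universal cover of the complement of a neighborhood of the postsingular set, where they become contractions that can be composed freely. The main point is that, on the relevant invariant set, tending to infinity in the cover is the same as tending to infinity in the plane. This is shown in \S\ref{itin}, after preparations in \S\ref{prelim} and \S\ref{log}. The growth of $f$ enters in \S\ref{geom}. Theorem~\ref{thm1} is proved in \S\ref{proof1}, Theorem~\ref{thm2} in \S\ref{upper} and \S\ref{lower}, and Theorem~\ref{thm3} in \S\ref{proof3}. The example is constructed in \S\ref{veri}.

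\section{Preliminaries}\label{prelim}
We write $D(a,r)$ for Euclidean disks, $\D:=D(0,1)$ and $\H_{>c}:=\{w\colon\re w>c\}$. Positive constants $c$ and $C$ may change from line to line, and $A\asymp B$ means $cB\leq A\leq CB$. Up to the end of \S\ref{proof3}, $f$ is hyperbolic and $U_0,\dots,U_{p-1}$ is a cycle of Fatou components.

Since $f$ preserves Hausdorff dimension and $f(\partial U_j)\subset\partial U_{j+1}$, the dimensions of $\partial U_j$, $\partial U_j\cap I(f)$ and $\partial U_j\cap I(f,M)$ do not depend on $j$. Note also that $I(f^p)=I(f)$.

The next lemma is \cite[Propositions~2.1 and~2.2]{BFR}. The expansion goes back to \cite[Lemma~5.1]{R09}.

\begin{lemma}\label{la-P}
All components of $F(f)$ are simply connected and belong to attracting basins. There is a finite union $P$ of closed analytic Jordan domains, lying in different components of $F(f)$, such that $S(f)\cup f(P)\subset\interior P$. With $W:=\C\setminus P$, there is $\lambda>1$ such that $f$ expands the hyperbolic metric of $W$ by a factor of at least $\lambda$ on $f^{-1}(W)$.
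\end{lemma}

Put $K_j:=P\cap U_j$. In the construction in \cite{BFR} these sets are hyperbolic disks in $U_j$ of arbitrarily large radius, so they can be made to contain prescribed compact subsets of the $U_j$. We have $S(f^n)\subset\interior P$ for all $n$.

For $p=1$ the following lemma is essentially \cite[Lemma~4.1]{BKMPZ}.

\begin{lemma}\label{la-sigma}
If $d_j=\infty$, then $U_j$ contains an injective, piecewise analytic curve $\sigma$ tending to $\infty$ which meets $K_j$ exactly in its initial point and satisfies $f(\sigma)\subset K_{j+1}$. Apart from a compact piece, $\sigma$ is mapped into $\partial K_{j+1}$.
\end{lemma}

\begin{proof}
The set $V:=U_j\cap f^{-1}(K_{j+1})$ is connected, because a deformation retraction of $U_{j+1}$ onto $K_{j+1}$ lifts to $U_j$. It is closed and unbounded, it contains $K_j$, and its boundary consists of analytic curves. Suppose one of these is a Jordan curve. Its interior is then mapped into $K_{j+1}$, by the maximum principle, while the points just outside are not. This would make $V$ bounded. So $\partial V$ contains a curve tending to $\infty$. We join it to $K_j$ within $V$, and remove loops as well as the part before the last visit to $K_j$.
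\end{proof}

\begin{lemma}\label{la-sep}
Let $\gamma\colon(0,\infty)\to\H_{>b}$ be a curve whose real part tends to $b$ at one end and to $\infty$ at the other. Let $A\subset\H_{>b}$ be connected and disjoint from $\gamma+2\pi ik$ for all integers $k$ of large modulus. Then there is $C$ such that every point of $A$ is joined to $\gamma$ by a vertical segment of length at most $C$.
\end{lemma}

\begin{proof}
The curve meets each closed vertical strip in $\H_{>b}$ in a compact set, and crosses it. Hence the points lying vertically above all of $\gamma$ belong to one component $\Omega^+$ of $\H_{>b}\setminus\gamma$, and those lying below to a different component $\Omega^-$. Fix $w_0\in A$. For a large $k$ we have $w_0\pm2\pi ik\in\Omega^\pm$, and hence $A\pm2\pi ik\subset\Omega^\pm$. Thus $[w-2\pi ik,w+2\pi ik]$ meets $\gamma$ for every $w\in A$.
\end{proof}

\section{The logarithmic change of variable}\label{log}
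We recall some facts from \cite[\S2]{EL}. Choose $R=e^s$, with $s\geq1$, so large that $D(0,R)$ contains $P\cup\{f(0)\}$ and meets $J(f)$. Put $\Delta:=\{z\colon|z|>R\}$. The components of $f^{-1}(\Delta)$ are the \emph{tracts} of $f$. Each tract $T$ is bounded by an analytic curve tending to $\infty$ at both ends, $\overline T\subset W$, and $f\colon T\to\Delta$ is a universal covering. A compact set meets only finitely many tracts. The same statements hold for the iterates of $f$.

Having chosen a branch of $\log f$ on each tract, we put $F(w):=\log f(e^w)$. This function is $2\pi i$-periodic. It maps each component of its domain, called a \emph{logarithmic tract}, conformally onto $\H_{>s}$. The letter $G$ always denotes the inverse of one of these conformal maps. When \eqref{reg} is assumed, we take $R$ large enough and use the branches of $\log f$ occurring there. The condition then reads
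\begin{equation}\label{regG}
|G'(u)|\leq\frac1{\beta|u|}\quad\text{for all $G$ and all }u\in\H_{>s}.
\end{equation}
For a curve $\sigma$ tending to $\infty$, we denote by $\log\sigma$ a continuous logarithm of a terminal piece of $\sigma$ lying in $\Delta$.

\section{Attracting basins and itineraries}\label{itin}
Suppose that $d_0=\infty$, and put $U:=U_0$, $K:=K_0$ and $g:=f^p$. Let $\sigma\subset U$ be an injective, piecewise analytic curve tending to $\infty$ which meets $K$ exactly in its initial point and satisfies $g(\sigma)\subset K$. Lemma~\ref{la-sigma} provides one. Then $U':=U\setminus(K\cup\sigma)$ is a simply connected subdomain of $W$, and $U\cap g^{-1}(U')\subset U'$. So the branches of $g^{-1}$ that map $U'$ into $U$ form a sequence $g_\nu\colon U'\to U'$, $\nu\in\N$. A related system of branches appears in \cite{BKMPZ}.

Let $\Pi\colon\D\to W$ be a universal covering and let $\widetilde U$ be a component of $\Pi^{-1}(U')$. The lift of $g_\nu$ to $\widetilde U$ extends to a holomorphic map $\phi_\nu\colon\D\to\D$ with
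\[
g\circ\Pi\circ\phi_\nu=\Pi,\qquad \phi_\nu(\widetilde U)\subset\widetilde U,\qquad \|\phi_\nu'\|\leq1/\lambda .
\]
In $\D$, the norm $\|\cdot\|$, the distance $d$, balls and areas all refer to the hyperbolic metric. For a word $\omega=\nu_0\dots\nu_{n-1}$ we put $\phi_\omega:=\phi_{\nu_0}\circ\dots\circ\phi_{\nu_{n-1}}$.

Choose $a\in U'$ so close to $K$ that $g(a)\in\interior K$, and let $o\in\widetilde U$ be its lift. Put
\[
h(x):=d(o,x)\quad\text{and}\quad\varrho(\omega):=\|\phi_\omega'(o)\| .
\]
Fix a ball $B\subset\widetilde U$ centered at $o$ with $g(\Pi(B))\subset K$. Then the sets $\phi_\omega(B)$ are pairwise disjoint. Indeed, the first time at which a point of $\Pi(\phi_\omega(B))$ enters $K$ determines the length of $\omega$, and different words of equal length give different branches.

\begin{lemma}\label{la-dist}
There is $C$ such that $\|\phi_\omega'(x)\|\leq e^{Cd(x,y)}\|\phi_\omega'(y)\|$ for all words $\omega$ and all $x,y\in\D$. In particular, $\operatorname{area}\phi_\omega(B)\asymp\varrho(\omega)^2$.
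\end{lemma}

\begin{proof}
The domain $W$ is finitely connected and its only puncture is $\infty$. So there is $\varepsilon>0$ such that every ball of radius $\varepsilon$ is either mapped injectively by $\Pi$ or contained in a component $H$ of $\Pi^{-1}(\Delta)$. Since $\Pi\colon H\to\Delta$ is a universal covering, $\Pi\circ\phi_\omega$ maps $H$ conformally onto a tract of an iterate of $g$. In both cases $\phi_\omega$ is injective on the ball. Koebe's distortion theorem now bounds the gradient of $\log\|\phi_\omega'\|$ at the center.
\end{proof}

A curve in $\widetilde U$ along which $\Pi$ tends to $\infty$ will be called a \emph{tail}. Each $\phi_\nu$ maps tails to tails. Fix a tail $\alpha$ starting at $o$, for instance the lift of a curve running alongside $\sigma$. Let $X$ be the closure in $\D$ of $\bigcup_\omega\phi_\omega(\alpha)$, the empty word included. Then $\phi_\nu(X)\subset X$ and $\Pi(X)\subset\overline U$.

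\begin{proposition}\label{proper}
\begin{enumerate}
\item[(a)] If $x\in X$ and $h(x)\to\infty$, then $\Pi(x)\to\infty$.
\item[(b)] Up to a compact set, $X$ is covered by a finite family $\mathcal H$ of components of $\Pi^{-1}(\Delta)$. For $H\in\mathcal H$, each branch of $\log\Pi$ on $H$ maps $X\cap H$ to within a bounded distance of $\log\sigma$.
\item[(c)] If $\log\sigma$ has bounded imaginary part, then $h(x)\leq\log\log|\Pi(x)|+O(1)$ as $h(x)\to\infty$ in $X$.
\end{enumerate}
\end{proposition}

The second step of the proof adapts a way of pulling back curves to infinity that is used in landing theorems; see \cite{BR}.

\begin{proof}
Let $\mathcal H$ be the family of those components of $\Pi^{-1}(\Delta)$ which contain a tail.

\emph{Step 1: $\mathcal H$ is finite.} Take tails in $m$ different members of $\mathcal H$. Their projections are disjoint, as $\Pi$ is injective on $\widetilde U$. We may take the projections to be injective and polygonal, and prolong them in $U'$ to arcs from $a$ to $\infty$ which have only $a$ in common. These arcs cut the plane into $m$ sectors.

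Suppose that $m$ exceeds the number of components of $P$. Then the closure of some sector lies in $W$. It is simply connected, so the lift of its boundary to $\widetilde U$ extends to a lift of the closed sector. The two sides can be joined by curves in the closed sector that lie arbitrarily close to $\infty$. Hence the two corresponding tails lie in the same component of $\Pi^{-1}(\Delta)$, a contradiction.

\emph{Step 2: $X$ lies within a bounded distance of $\bigcup_{H\in\mathcal H}H$.} A tract $T$ of $g$ is a Jordan domain on the sphere, so $T\cap\Delta$ has a component $T^\infty$ for which $T\setminus T^\infty$ is bounded. We have $T=T^\infty$ for all but finitely many tracts, and $\partial T$ is a smooth curve in $W$. Hence there is $C$, independent of $T$, such that every point of $T$ can be joined to $T^\infty$ by a curve in $T$ whose hyperbolic length in $W$ is at most $C$.

Let $H\in\mathcal H$ and $\nu\in\N$. Then $\Pi$ maps $\phi_\nu(H)$ conformally onto a tract $T$ of $g$. The part of $\phi_\nu(H)$ corresponding to $T^\infty$ lies in a component $H'$ of $\Pi^{-1}(\Delta)$. It contains a tail, so $H'\in\mathcal H$. Moreover, $\phi_\nu(H)$ lies within distance $C$ of $H'$.

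Let $Y$ be the closed $L$-neighborhood of $\bigcup_{H\in\mathcal H}H$, with $L$ so large that $\alpha\subset Y$ and $L/\lambda+C\leq L$. Then $\phi_\nu(Y)\subset Y$ for all $\nu$, and thus $X\subset Y$.

\emph{Step 3.} Fix $H\in\mathcal H$. We identify $\D$ with $\H_{>0}$ in such a way that $w\mapsto w+2\pi i$ generates the group of deck transformations preserving $H$. Then $\H_{>c_2}\subset H\subset\H_{>c_1}$ for some $c_2>c_1>0$, and $\log\Pi(w)=w+O(1)$ on $H$.

The curve $\sigma$, without its initial point, has a lift $\gamma$ whose real part tends to $\infty$ at one end. At the other end $\sigma$ approaches $\partial W$, so the real part tends to $0$. The set $\widetilde U$ is disjoint from all the curves $\gamma+2\pi ik$. By Lemma~\ref{la-sep}, all points of $\widetilde U$, and hence of $X$, are within a bounded vertical distance of $\gamma$.

The $L$-neighborhood of $H$ lies in $\{w\colon\re w\geq c_1e^{-L}\}$. So if $w\in X$ lies in this neighborhood and $h(w)\to\infty$, then $\re w\to\infty$. With Steps 1 and 2 this gives (a) and (b). In case (c), $\im w$ remains bounded, so that $h(w)=\log\re w+O(1)$.
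\end{proof}

It follows that for every $b$ there is $b'$ such that
\begin{equation}\label{star}
x\in X\ \text{ and }\ h(\phi_\nu(x))\leq b\quad\Longrightarrow\quad h(x)\leq b'\ \text{ and }\ \nu\leq b'.
\end{equation}
In fact, $\Pi(x)=g(\Pi(\phi_\nu(x)))$ is bounded, so $h(x)$ is bounded by (a). Then $h(\phi_\nu(o))\leq b+h(x)$ is bounded too, whereas $g_\nu(a)\to\infty$ as $\nu\to\infty$.

A \emph{lifted orbit} with \emph{itinerary} $(\nu_n)$ is a sequence $(x_n)_{n\geq0}$ in $X$ such that $x_n=\phi_{\nu_n}(x_{n+1})$ for all $n$. Its projection is the $g$-orbit of $\Pi(x_0)\in\overline U$. By (a),
\begin{equation}\label{esc}
\Pi(x_0)\in\partial U\cap I(f)\quad\Longleftrightarrow\quad h(x_n)\to\infty .
\end{equation}

\begin{lemma}\label{la-orbit}
For every $z\in\partial U$ there is a lifted orbit with $\Pi(x_0)=z$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset U\setminus K$ be a smooth Jordan curve through $a$ which surrounds $K$. Any disk $D$ centered at $z$ contains a segment $[z_1,z_2]$ with $[z_1,z_2)\subset U$ and $z_2\in\partial U$. For large $n$ we have $g^n(z_1)\in K$, and so $g^n(\zeta)\in\Gamma$ for some $\zeta\in[z_1,z_2)$. Lifting an arc of $\Gamma$, we find a point of $U\cap g^{-n}(a)$ whose hyperbolic distance from $\zeta$ in $W$ is $O(\lambda^{-n})$. For large $n$ it lies in $D$.

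Thus $\Pi(\phi_{\omega_i}(o))\to z$ for words $\omega_i$ whose lengths tend to $\infty$. By \eqref{star}, for each $n$ the $n$-th letter of $\omega_i$ is bounded independently of $i$. So is $h(\phi_{\omega}(o))$, where $\omega$ is $\omega_i$ with its first $n$ letters deleted. A diagonal argument yields the lifted orbit.
\end{proof}

\section{Geometry of the tracts}\label{geom}
Let $q(f)<\kappa<\infty$. For large $x$ we have
\begin{equation}\label{growth}
\log\re F(w)\leq x^\kappa\quad\text{if }\re w\leq x .
\end{equation}
Let $n(x)$ be the number of logarithmic tracts, counted modulo $2\pi i$, which contain a point $w$ with $\re w\leq x$ and $\re F(w)\geq2s$. The following lemma is a version of the Denjoy--Carleman--Ahlfors theorem.

\begin{lemma}\label{la-count}
We have $n(x)=O(x^{\kappa-1})$.
\end{lemma}

\begin{proof}
Let $L$ be such a logarithmic tract and $w$ such a point. Pull back the horizontal half-line starting at $F(w)$ until the real part reaches $2x$. By \eqref{growth}, the resulting curve has hyperbolic length at most $(2x)^\kappa$ in $L$. Let $\vartheta_L(\xi)$ be the length of $\{v\in L\colon\re v=\xi\}$. The hyperbolic density of $L$ at $v$ is at least $1/(2\dist(v,\partial L))\geq1/\vartheta_L(\re v)$. Hence
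\[
\int_x^{2x}\frac{d\xi}{\vartheta_L(\xi)}\leq(2x)^\kappa .
\]
Since $\sum_L\vartheta_L\leq2\pi$, we have $\sum_L1/\vartheta_L\geq n(x)^2/(2\pi)$. Summing over $L$ gives $xn(x)^2\leq2\pi n(x)(2x)^\kappa$.
\end{proof}

Fix one branch $G$ and put $\tau(y):=G(e^y)$ for $y\geq\log(2s)$.

\begin{lemma}\label{la-tau}
Assume \eqref{reg}. Then $|\tau'|\leq1/\beta$, and $\re\tau(y)\geq y^{1/\kappa}$ for large $y$. If $\sigma$ is a curve tending to $\infty$ with $f(\sigma)\subset P$, then $\log\sigma$ lies within a bounded distance of $\tau$.
\end{lemma}

\begin{proof}
The inequalities follow from \eqref{regG} and \eqref{growth}. The curve $\log\sigma$ meets no logarithmic tract. So Lemma~\ref{la-sep} applies, with $\gamma$ the part of $\tau$ after its last point on some vertical line and $A$ a terminal piece of $\log\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}
If all $d_j$ are finite, then the $U_j$ are bounded quasidisks. In this case the sets in \eqref{lim} are empty for large $M$, and $\dim\partial U<2$ by \cite{GV}. We may therefore assume that we are in the setting of \S\ref{itin}.

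Let $r>0$. A non-empty word $\nu_0\dots\nu_{n-1}$ is an \emph{$r$-excursion} if there are $x_0,\dots,x_n\in X$ with $x_k=\phi_{\nu_k}(x_{k+1})$ such that
\begin{equation}\label{exc}
h(x_0)\leq r+1,\qquad h(x_n)\leq r+1,\qquad h(x_k)\geq r\ \text{ for }0<k<n .
\end{equation}
By \eqref{star} there are only finitely many $r$-excursions of each length. Let $\theta(r)$ be the infimum of those $t>0$ for which the sum of $\varrho(\omega)^t$ over all $r$-excursions converges. Put $\theta:=\limsup_{r\to\infty}\theta(r)$.

\begin{lemma}\label{la-theta}
We have $\dim(\partial U\cap I(f))\geq\theta$.
\end{lemma}

The idea of producing escaping points by concatenating finite systems of contractions is taken from Bergweiler and Peter \cite{BP}.

\begin{proof}
Let $0<t<t'<\theta$ and choose $r_i\to\infty$ with $\theta(r_i)>t'$. Put $X_i:=\{x\in X\colon h(x)\leq r_i+2\}$.

\emph{Step 1: finite systems.} Fix $i$, and let $Z_n(t)$ be the sum of $\varrho(\omega)^t$ over the $r_i$-excursions of length $n$. Since $Z_n(t')\leq\lambda^{-n(t'-t)}Z_n(t)$ and $\sum_nZ_n(t')=\infty$, the sequence $Z_n(t)$ is unbounded. By Lemma~\ref{la-dist} we can thus choose $n\geq2$ with $\lambda^n\geq2r_i+3$ such that the set $\mathcal F_i$ of $r_i$-excursions of length $n$ satisfies
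\begin{equation}\label{big}
\sum_{\omega\in\mathcal F_i}\inf_{X_i}\|\phi_\omega'\|^t\geq1 .
\end{equation}
Comparison with the points in \eqref{exc} shows that $\phi_\omega(X_i)\subset X_i$ for $\omega\in\mathcal F_i$.

\emph{Step 2: these systems stay far out.} Let $\nu_0\dots\nu_{n-1}\in\mathcal F_i$, let $y_n\in X_i$ and put $y_k:=\phi_{\nu_k}(y_{k+1})$. We claim that $\min_{0\leq k<n}h(y_k)\to\infty$ as $i\to\infty$, uniformly in all choices.

Fix $l\in\N$ with $\lambda^l\geq4$, let the $x_k$ be as in \eqref{exc}, and suppose that $h(y_k)\leq b$ for some $k<n$. If $n-k\leq l$, then at most $l$ applications of \eqref{star} bound $\nu_{n-1}$ in terms of $b$, and
\[
r_i\leq h(x_{n-1})\leq h(\phi_{\nu_{n-1}}(o))+(r_i+1)/\lambda .
\]
If $n-k>l$, then $h(y_{k+1})\leq b'$ by \eqref{star}, and
\[
r_i\leq h(x_{k+1})\leq b'+\lambda^{-l}d(x_n,y_n)\leq b'+(2r_i+3)/4 .
\]
In both cases $r_i$ is bounded in terms of $b$. This proves the claim.

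\emph{Step 3: concatenation.} Discarding finitely many $i$, we choose letters $c_i\to\infty$ such that the fixed point of $\phi_{c_i}$ is within distance $r_i$ of $o$. Let $\chi_i$ be a word $c_ic_i\dots c_i$ so long that $\phi_{\chi_i}(X_{i+1})\subset X_i$. Given $N_1,N_2,\ldots\in\N$, consider the infinite words made up of $N_1$ blocks from $\mathcal F_1$, the block $\chi_1$, then $N_2$ blocks from $\mathcal F_2$, the block $\chi_2$, and so on.

Let $v$ run through the initial segments of such a word that consist of whole blocks. If the $N_i$ are large, then $x_0:=\lim\phi_v(o)$ exists and starts a lifted orbit with this word as itinerary. We have $h(x_n)\to\infty$. For the blocks from $\mathcal F_i$ this is Step 2, and for the blocks $\chi_i$ it follows from \eqref{star}, since $c_i\to\infty$. By \eqref{esc} it remains to show that the points $x_0$ form a set of dimension at least $t$.

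Using \eqref{big}, choose the blocks independently at random, each $\omega\in\mathcal F_i$ having probability at most $\inf_{X_i}\|\phi_\omega'\|^t$. Say that $v$ has level $i$ if its last block is in $\mathcal F_i\cup\{\chi_i\}$, and let $v^-$ be $v$ without this block. The chain rule and Lemma~\ref{la-dist} give constants $A_i\geq1$, independent of the sequence $(N_j)$, such that for $v$ of level $i$
\[
\operatorname{Prob}(v)\leq A_i\varrho(v)^t,\qquad \varrho(v^-)\leq A_i\varrho(v),\qquad d(x_0,\phi_v(o))\leq A_i\varrho(v).
\]
Here $x_0$ belongs to any word starting with $v$. As $\varrho(v)\leq\lambda^{-N_{i-1}}$, we may choose the $N_j$ so large that $A_i\leq\varrho(v)^{-1/i}$ for $i\geq2$.

For small $\varepsilon>0$, cut each infinite word at the first $v$ with $\varrho(v)\leq\varepsilon$. The levels of these $v$ tend to $\infty$ uniformly as $\varepsilon\to0$. Hence $\varrho(v)=\varepsilon^{1+o(1)}$ and $A_i=\varepsilon^{-o(1)}$. If a given ball of radius $\varepsilon$ contains a point $x_0$ belonging to $v$, then $\phi_v(B)$ lies in the concentric ball of radius $\varepsilon^{1-o(1)}$. The sets $\phi_v(B)$ are disjoint and have area $\varepsilon^{2+o(1)}$, so this happens for at most $\varepsilon^{-o(1)}$ words $v$. Thus $x_0$ lies in the given ball with probability at most $\varepsilon^{t-o(1)}$. The mass distribution principle completes the proof.
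\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $t>\dim(\partial U\cap I(f))$. By Lemma~\ref{la-theta} there is $r_0$ such that $\theta(r)<t$ for $r\geq r_0$. For each $z\in\partial U$ choose a lifted orbit as in Lemma~\ref{la-orbit} and put $\ell(z):=\liminf_{n\to\infty}h(x_n)$.

Suppose that $r_0<\ell(z)<\infty$, and take a rational $r>r_0$ with $r<\ell(z)<r+1$. Then some $x_m$ lies in $\phi_\omega(\{x\colon h(x)\leq r+1\})$ for infinitely many $r$-excursions $\omega$. These sets have diameter $O(\varrho(\omega))$, so the points with this property form a set of dimension at most $t$. The point $z$ is the image of $x_m$ under one of the countably many maps $\Pi\circ\phi_v$. Together with \eqref{esc} this yields
\begin{equation}\label{high}
\dim\{z\in\partial U\colon\ell(z)>r_0\}\leq t .
\end{equation}
This set contains $\partial U\cap I(f,M)$ for large $M$, and \eqref{lim} follows.

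Now suppose that $\dim(\partial U\cap I(f))<2$ and take $t<2$ above. We treat the points with $\ell(z)\leq r_0$ by an area argument, like the one used for conformal iterated function systems in \cite{MU}. Every $r_0$-excursion $\omega$ satisfies $h(\phi_\omega(o))\leq2r_0+2$. So $\phi_\omega$ maps the closed ball $Q$ around $o$ of radius $(2r_0+2)/(1-1/\lambda)$ into itself. Let $\mathcal W_k$ be the set of words that are concatenations of $k$ such excursions, and put
\[
S_k(u):=\sum_{\omega\in\mathcal W_k}\sup_Q\|\phi_\omega'\|^u .
\]
Then $S_{k+l}\leq S_kS_l$ and $S_1(t)<\infty$.

The sets $\phi_\omega(B)$ with $\omega\in\bigcup_k\mathcal W_k$ are disjoint and lie in a fixed ball. Thus the sum of $\varrho(\omega)^2$ over all these words is finite. The words in $\mathcal W_k$ have length at least $k$, so $S_k(2)\to0$. Fix $k$ with $S_k(2)<1$. Since $S_k(t)<\infty$, dominated convergence gives $u\in(t,2)$ with $S_k(u)<1$. Hence $S_{kn}(u)\to0$ as $n\to\infty$, and
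\[
\dim\bigcap_{n\in\N}\ \bigcup_{\omega\in\mathcal W_{kn}}\phi_\omega(Q)\leq u .
\]
If $\ell(z)\leq r_0$, then the times with $h(x_n)\leq r_0+1$ cut a terminal part of the itinerary into $r_0$-excursions, so some $x_m$ lies in this set. With \eqref{high} we obtain $\dim\partial U\leq u<2$. The converse implication is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm2}: Upper bound}\label{upper}
By Theorem~\ref{thm1}, we only have to show that $1\leq\dim(\partial U\cap I(f))\leq q(f)$. As the cycle is mixed, we can number it so that $d_0=\infty$ and $d_{p-1}<\infty$. We use \S\ref{itin} with the curve $\sigma$ from Lemma~\ref{la-sigma}. Let $\max\{1,q(f)\}<\kappa<t$.

\begin{lemma}\label{la-return}
There is $C$ with the following property. If $e^w\in\partial U\cap I(f)$ and all iterates $F^n(w)$ are defined, then for large $n$ the point $F^{pn}(w)$ lies in $E:=\{u\colon\dist(u,\tau)\leq C\}$.
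\end{lemma}

\begin{proof}
Each map $\psi=f^{p-1}\circ\Pi\circ\phi_\nu$ satisfies $f\circ\psi=\Pi$. It is therefore determined by the point $\psi(o)\in U_{p-1}\cap f^{-1}(a)$. Since $d_{p-1}<\infty$, there are only finitely many different maps $\psi$. For $H\in\mathcal H$, the set $\psi(H)$ lies in a tract of $f$, and $(\log f)\circ\psi$ is a branch of $\log\Pi$ on $H$. Only finitely many branches arise in this way.

Let $(x_n)$ be a lifted orbit of $e^w$. Then $F^{pn}(w)=\log f(\psi(x_n))$ for one of the maps $\psi$, and $x_n$ lies in some $H\in\mathcal H$ if $n$ is large. Now apply Proposition~\ref{proper}(b) and Lemma~\ref{la-tau}.
\end{proof}

The rest is a weighted form of the covering arguments in \cite{BD,BCW}. We give the disk $D(u,r)$ the \emph{weight} $(r/|u|)^t$.

\begin{lemma}\label{la-cover}
Let $M$ be large and let $D(u,r)$, with $r\leq1$, meet $\H_{>M}$. Then $F^{-1}(D(u,r))\cap\H_{>M}$ can be covered by disks of radius at most $r/2$ which meet $\H_{>M}$ and whose total weight is at most half that of $D(u,r)$.
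\end{lemma}

\begin{proof}
By \eqref{regG}, we have $G(D(u,r))\subset D(G(u),2r/(\beta|u|))$ for each $G$. We keep those of these disks that meet $\H_{>M}$. Their total weight is at most
\[
\left(\frac2\beta\right)^{t}\left(\frac r{|u|}\right)^{t}\sum_{\re G(u)\geq M-1}|G(u)|^{-t}.
\]
For $\re w\geq1$ we have $\sum_{k\in\Z}|w+2\pi ik|^{-t}\leq C(\re w)^{1-t}$. Grouping the tracts according to the dyadic size of $\re G(u)$, we see from Lemma~\ref{la-count} that the last sum is at most
\[
C\sum_{2^k\geq M-1}n(2^k)\,2^{k(1-t)}\leq CM^{\kappa-t}.
\]
This tends to $0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix $M$ as in Lemma~\ref{la-cover}. By Lemma~\ref{la-tau}, we can cover $E\cap\H_{>M}$ by unit disks that meet $\H_{>M}$, using a bounded number of disks near $\tau(k)$ for each integer $k$. Their total weight is finite, since $\sum_kk^{-t/\kappa}<\infty$. Applying Lemma~\ref{la-cover} $n$ times, we obtain a family $\mathcal D_n$ of disks of radius at most $2^{-n}$ with total weight $O(2^{-n})$.

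Let $Z$ be the set of all $w$ with $e^w\in\partial U\cap I(f)$ whose $F$-orbit stays in $\H_{>M}$. By Lemma~\ref{la-return}, $Z$ is covered by $\bigcup_{n\geq m}\mathcal D_n$ for every $m$. For the disks that meet a given bounded set, $r^t$ is at most a constant times the weight. Hence $\dim Z\leq t$. Every point of $\partial U\cap I(f)$ is mapped into $\exp Z$ by an iterate of $g$. So $\dim(\partial U\cap I(f))\leq t$. Finally, $q(f)\geq1$ by Lemma~\ref{la-count}, so $t$ can be taken arbitrarily close to $q(f)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}: Lower bound}\label{lower}
Let $\xi$ be the fixed point of $\phi_1$ and let $r>0$. For large $n$ the tail $\phi_1^n(\alpha)$ starts within distance $r$ of $\xi$, and so it contains a point $y_n$ with $d(y_n,\xi)=r$. For $k\leq n$ we have $y_n=\phi_1^k(y_{n,k})$, where $y_{n,k}$ is the corresponding point of $\phi_1^{n-k}(\alpha)\subset X$. By \eqref{star}, $h(y_{n,k})$ is bounded for each fixed $k$.

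A diagonal argument gives a lifted orbit $(x_k)$ with itinerary $(1,1,\dots)$ and $d(x_0,\xi)=r$. Since $d(x_k,\xi)\geq\lambda^kr$, it follows from \eqref{esc} that $\Pi(x_0)\in\partial U\cap I(f)$. Thus the image of $\Pi^{-1}(\partial U\cap I(f))$ under the Lipschitz function $d(\cdot,\xi)$ contains $(0,\infty)$. Hence $\dim(\partial U\cap I(f))\geq1$, and Theorem~\ref{thm2} is proved. \qed

\section{Proof of Theorem \ref{thm3}}\label{proof3}
We use the following case of McMullen's estimate \cite[Proposition~2.2]{Mc}. Let $\mathcal E_n$ be finite families of disjoint compact sets of positive area, each member of $\mathcal E_{n+1}$ lying in a member of $\mathcal E_n$. Suppose that $\mathcal E_{n+1}$ covers at least a fixed proportion of the area of each member of $\mathcal E_n$, and that the maximal diameter in $\mathcal E_n$ tends to $0$ faster than exponentially. Then $\bigcap_n\bigcup\mathcal E_n$ has dimension $2$.

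Since $f$ has finite order, it has finitely many tracts, and $\re G(x)\geq c\log x$ for large real $x$. With \eqref{regG} this gives, uniformly in $G$,
\begin{equation}\label{size}
c\log|u|-C\leq\re G(u)\leq C\log|u|+C\quad\text{for }u\in\H_{>s}.
\end{equation}
It also gives $|\tau(y)|=O(\re\tau(y))$ as $y\to\infty$. Enlarging $P$, we may assume that $f(0)\notin U_j\setminus\interior K_j$ for all $j$.

Let $\sigma_j\subset U_j$ be the curve from Lemma~\ref{la-sigma}, and let $\gamma_j$ be a logarithm of its part after the last point of modulus $R^2$. Let $A_j$ be the component of $\H_{>2s}\cap\exp^{-1}(U_j)$ containing $\gamma_j$. It is disjoint from its translates by $2\pi ik$, $k\neq0$, because no closed curve in $U_j$ winds around $D(0,R)$. By Lemmas~\ref{la-sep} and~\ref{la-tau}, $A_j$ lies within a bounded distance of $\tau$. So there is $\mu$ such that
\begin{equation}\label{cone}
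|\im u|\leq\mu\re u\quad\text{for }u\in A_j .
\end{equation}
For $m\in\Z$, call $(G,m)$ \emph{$j$-admissible} if $G(A_{j+1}+2\pi im)\subset A_j$. Fix points $b_j\in A_j$.

\begin{lemma}\label{la-adm}
If $w\in\gamma_j$ has large real part, then there is a $j$-admissible pair $(G,m)$, with $|m|$ large, such that $|w-G(b_{j+1}+2\pi im)|\leq C/|m|$.
\end{lemma}

\begin{proof}
Join $f(e^w)\in\partial K_{j+1}$ to $\exp b_{j+1}$ by a curve of bounded length in a fixed compact subset of $U_{j+1}\setminus\interior K_{j+1}$. The branches of $\log f^{-1}$ are univalent in disks of a fixed radius centered on this curve. The curve lifts to a curve in $\exp^{-1}(U_j)$ from $w$ to a point $w'=G(b_{j+1}+2\pi im)$. By Koebe's theorem and \eqref{regG}, the length of the lift is at most
\[
C|G'(b_{j+1}+2\pi im)|\leq\frac C{1+|m|}.
\]
Thus $w'\in A_j$, and $|m|$ is large by \eqref{size}. By \eqref{cone} we have $|u|\geq c|m|$ on $A_{j+1}+2\pi im$. So \eqref{size} shows that $G(A_{j+1}+2\pi im)\subset\H_{>2s}$. This set is connected, contains $w'$ and is mapped into $U_{j+1}$ by $f\circ\exp$. Hence it lies in $A_j$.
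\end{proof}

For large $k$ put
\[
Q_k:=\{u\colon2^{k-1}\leq\re u\leq3\cdot2^k,\ |\im u|\leq(2\mu+13)2^k\},
\]
and let $Q_k^*$ be the $2^{k-2}$-neighborhood of $Q_k$. By \eqref{regG} there is $C_0$ with $\operatorname{diam}G(Q_k^*)\leq C_0$. There is also $C_1$ such that $|w-G(2^k)|\leq C_1-1$ in the situation of Lemma~\ref{la-adm}, where $2^k\leq|m|<2^{k+1}$.

Given $c_0>0$, call $(G,k)$ \emph{$j$-good} if $2^k|G'(2^k)|\geq c_0$ and if $(G,m)$ is $j$-admissible for at least $c_02^k$ integers $m$ with $|m|<2^{k+1}$.

\begin{lemma}\label{la-good}
If $c_0$ is small and $T$ is large, then there are at least $cT$ $j$-good pairs $(G,k)$ such that the points $G(2^k)$ lie within distance $C_1$ of $\{w\in\gamma_j\colon T\leq\re w\leq2T\}$ and their real parts differ pairwise by more than $2C_0$.
\end{lemma}

\begin{proof}
Take at least $cT$ disjoint intervals of length $2(C_0+C_1+1)$ in $[T,2T]$. By \eqref{size} there are $O(T)$ pairs $(G,k)$ with $\re G(2^k)\leq2T$, if $G$ is counted modulo $2\pi i$. So there is an integer $N$, independent of $T$, such that at least half of the intervals contain $\re G(2^k)$ for at most $N$ of these pairs. Let $I$ be such an interval, and choose $w_0\in\gamma_j$ whose real part is the midpoint of $I$.

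Consider the arc of $\gamma_j$ from $w_0$ to its first exit from $D(w_0,1)$. Lemma~\ref{la-adm} covers it by disks of radius $C/|m|$ indexed by $j$-admissible pairs $(G,m)$. With $2^k\leq|m|<2^{k+1}$ we have $|G(2^k)-w_0|\leq C_1$, so only $O(N)$ pairs $(G,k)$ occur. The radii add up to at least $1/2$. Hence one of these pairs accounts for at least $c_02^k$ values of $m$.

For this pair, one of the points $G(2^{k+1}),\dots,G(2^{k+N})$ has real part outside $I$, and hence distance at least $1$ from $G(2^k)$. Koebe's theorem gives $2^k|G'(2^k)|\geq c_0$. So each such interval contributes a good pair, and the real parts are separated as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(G,k)$ be $j$-good, with $k$ large. Let $m$ run through the integers from the definition, and let $(\widehat G,\hat k)$ run through the $(j+1)$-good pairs given by Lemma~\ref{la-good} for $T=2^k$. By \eqref{size} we have $\hat k\geq c2^k>k$. The sets $\widehat G(Q_{\hat k}^*)+2\pi im$ lie in $Q_k$, by \eqref{cone}. They are pairwise disjoint, since any two either have disjoint projections to $\R$ or lie in different logarithmic tracts. There are at least $c4^k$ of them, and each $\widehat G(Q_{\hat k})$ has area at least $c$. So the sets $\widehat G(Q_{\hat k})+2\pi im$ cover a fixed proportion of $Q_k$.

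Start with a $0$-good pair $(G_0,k_0)$ with $k_0$ large, and iterate this construction in all possible ways. We obtain maps
\[
\Psi_0:=G_0,\qquad\Psi_{n+1}:=\Psi_n\circ(G_{n+1}+2\pi im_n).
\]
Each $\Psi_n$ is univalent on $Q_{k_n}^*$, so its distortion on $Q_{k_n}$ is uniformly bounded. Moreover, $|G_n'|\leq C2^{-k_n}$ on $Q_{k_n}$, and $k_n\geq n$. Thus the families $\mathcal E_n$ of sets $\Psi_n(Q_{k_n})$ satisfy McMullen's conditions, and their limit set $\Lambda$ has dimension $2$.

The rectangle $Q_{k_n}$ meets $\gamma_{n+1}+2\pi im_n$. By admissibility, $\Psi_n(Q_{k_n})$ therefore meets $A_0$, so that $\Lambda\subset\overline{A_0}$. For $w\in\Lambda$ we have $F^{n+1}(w)\in Q_{k_n}$ for all $n$. Hence $\exp\Lambda\subset\partial U_0\cap I(f)$.
\end{proof}

\section{Verification of Example \ref{ex}}\label{veri}
We first record a consequence of Lemma~\ref{la-theta}. As in \cite{BKMPZ}, distant points are brought back by iterating a single branch.

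\begin{lemma}\label{la-crit}
In the setting of \S\ref{itin}, put $h_\nu:=h(\phi_\nu(o))$. If $\sum_\nu\varrho(\nu)^te^{-Ch_\nu}=\infty$ for every $C$, then $\dim(\partial U\cap I(f))\geq t$.
\end{lemma}

\begin{proof}
Let $\xi$ be the fixed point of $\phi_1$ and let $r>h(\xi)$. For large $\nu$ we have $h_\nu>r+1$. Let $n$ be minimal with $h(\phi_1^n(\phi_\nu(o)))\leq r+1$. Then $n=O(h_\nu)$, and the word $\omega=1\dots1\nu$ with $n$ ones is an $r$-excursion. Lemma~\ref{la-dist} gives
\[
\varrho(\omega)\geq\varrho(\nu)\,\|\phi_1'(\xi)\|^ne^{-C(h_\nu+h(\xi))}\geq\varrho(\nu)e^{-C'h_\nu}.
\]
Hence $\theta(r)\geq t$ for all large $r$.
\end{proof}

We will add infinitely many tracts to an error function. In logarithmic coordinates, each of them has a head of definite size followed by a thin channel.

\subsection*{The function}
Let $1<q\leq2$ and let $A$ be large. Until $A$ is fixed below, constants are independent of $A$ and $j$. For $j\in\N$ put
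\[
x_j:=A+j^{1/(q-1)},\qquad\varepsilon_j:=\frac c{j\log^2(j+1)},\qquad y_j:=8\sum_{l<j}\varepsilon_l,
\]
with $c$ so small that $8\sum_j\varepsilon_j\leq1/10$. On $N:=\{u\colon|u|>1,\ |\arg u|<\pi\}$ define
\[
\psi_j(u):=x_j+iy_j+\varepsilon_j\log u+\tfrac i{10}u^{-1/4},\qquad\Psi_j:=\exp\psi_j .
\]
The derivative of $\psi_j$ with respect to $\log u$ is $\varepsilon_j-iu^{-1/4}/40$, which has negative imaginary part. Since $\log N$ is convex, $\psi_j$ is univalent. Moreover, $|\im\psi_j|<1/2$ and
\begin{equation}\label{psi}
|u|^{-5/4}/60\leq|\psi_j'(u)|\leq1/|u| .
\end{equation}

The images are pairwise disjoint. Indeed, suppose that $\psi_j(u)\in\psi_l(N)$ with $l>j$. As $x_l\geq x_j+1$, the real parts give $\varepsilon_j\log|u|\geq4/5$, and so $|u|^{-1/4}\leq5\varepsilon_j$. Then $\im\psi_j(u)<y_j+4\varepsilon_j<y_l-\pi\varepsilon_l$, whereas $\im\psi_l>y_l-\pi\varepsilon_l$. Thus the $\Psi_j(N)$ are disjoint subsets of
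\[
\Sigma:=\{z\colon|z|>A/2,\ |\arg z|<\pi/6\}.
\]

We now use the $\bar\partial$-form of the standard construction by Cauchy integrals; compare \cite{R14}. Let $\chi\colon\C\to[0,1]$ be smooth with bounded gradient, equal to $1$ on $\{|u|\geq3,\ |\arg u|\leq2\pi/3\}$ and supported in $\{|u|\geq2,\ |\arg u|\leq3\pi/4\}$. Define a smooth function $k_j$ by $k_j(\Psi_j(u)):=\chi(u)e^u$ and by $k_j:=0$ outside $\Psi_j(N)$.

We have $|e^u\bar\partial\chi(u)|\leq Ce^{-|u|/2}$ and $c|u|^{-5/4}\leq e^{-x_j}|\Psi_j'(u)|\leq C$. So, in the variable $e^{-x_j}z$, the $L^1$ and $L^\infty$ norms of $\bar\partial k_j$ are uniformly bounded, and hence so is its Cauchy transform. Subtracting this transform from $k_j$ gives an entire function $E_j$ with $|E_j-k_j|\leq C$.

Let $\Phi(z):=\pi^{-1/2}\int_{-\infty}^ze^{-t^2}dt$. It is classical that $S(\Phi)=\{0,1\}$, that $\Phi(z)+\Phi(-z)=1$, and that
\begin{equation}\label{erf}
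\Phi(z)\sim-\frac{e^{-z^2}}{2\sqrt\pi\,z}\quad\text{as }z\to\infty,\ |\arg(-z)|\leq2\pi/3 .
\end{equation}
With $v_1:=A$, $v_2:=2iA$, $\delta:=A^{-2}$ and $\eta:=e^{-A}$ we put
\[
f_0:=v_1+(v_2-v_1)\Phi,\qquad f:=f_0+\eta\sum_{j=1}^\infty j^{-2}E_j .
\]
The series converges locally uniformly. For large $A$ we have $|f_0-v_2|\leq\eta$ on $\Sigma$ and $|f_0-v_1|\leq\eta$ on $-\Sigma$. Define a model $m$ by $m(\Psi_j(u)):=v_2+\eta j^{-2}e^u$ for $\re u>3$, and by $m:=f_0$ elsewhere. Then $|f-m|\leq C\eta$ on $\C$.

\subsection*{The hypotheses of Theorem \ref{thm2}}
The model is a holomorphic covering over the set of points at distance greater than $\delta/4$ from $\{v_1,v_2\}$. Suppose that $\zeta=f(z)$ has distance at least $\delta$ from $\{v_1,v_2\}$. Let $\varphi$ be the branch of $m^{-1}$ on $D(\zeta,\delta/2)$ whose image contains $z$. Then $f\circ\varphi$ differs from the identity by $O(\eta)$. By Cauchy's estimate and Rouch\'e's theorem, $|f'(z)|\asymp|m'(z)|$, and the local inverse of $f$ at $z$ extends to $D(\zeta,\delta/8)$. Hence
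\[
S(f)\subset\overline{D(v_1,\delta)}\cup\overline{D(v_2,\delta)} .
\]

On $D(v_2,2\delta)$ we have $f\sim-(2+i)e^{4A^2}/(4\sqrt\pi)$ as $A\to\infty$, by \eqref{erf}. Since $\arg(2+i)<\pi/6$, we find for large $A$ that
\[
f(D(v_2,2\delta))\subset-\Sigma,\qquad f(-\Sigma)\subset D(v_1,\delta),\qquad f(D(v_1,2\delta))\subset D(v_2,\delta).
\]
So $f$ has an attracting cycle of period $3$, with $U_0\supset-\Sigma$, $U_1\supset D(v_1,2\delta)$ and $U_2\supset D(v_2,2\delta)$, and $f$ is hyperbolic. The second inclusion shows that $d_0=\infty$, while $d_2=1$ because $U_0\cap S(f)=\emptyset$. We now fix a large $A$.

For large $R$, each tract of $f$ lies in a tract of $f_0$ or in some $\Psi_j(\H_{>3})$. There $|f'|\asymp|m'|$ and $\log f=\log m+O(1)$, so it suffices to check \eqref{reg} for $m$. For $f_0$ this is \cite[Proposition~9.1]{BD}, which gives \eqref{reg} for primitives of $p_1e^{p_2}$ with polynomials $p_1,p_2$. At a point $z=\Psi_j(u)$ where $|m(z)|$ is large, \eqref{psi} gives $|zm'(z)/m(z)|\geq|u|/2$. The branch $\log m(z)=u+\log(\eta j^{-2})+O(1)$ has modulus $O(|u|)$, since $0<\re u+\log(\eta j^{-2})<\re u$. Thus $f$ satisfies \eqref{reg}.

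If $|\Psi_j(u)|\leq e^x$, then $j\leq x^{q-1}$ and $\log|u|\leq x/\varepsilon_j\leq Cx^q\log^2x$. Hence $q(f)\leq q$. In view of Theorem~\ref{thm2}, it remains to prove that $\dim(\partial U_0\cap I(f))\geq q$.

\subsection*{The dimension}
Choose $P$ so that $K_0\supset\{-A\}\cup f^3(-\Sigma)$ and $K_2\supset D(v_2,\delta)$. Then we can apply \S\ref{itin} with $\sigma=(-\infty,\min(K_0\cap\R)]$. Let $a'\in U_2\setminus K_2$ be the preimage of $a$. We pull $a'$ back twice.

Let $\Sigma'$ be obtained from $\Sigma\cap\H_{>A+\delta}$ by removing the sets $\Psi_j(\{u\colon\eta j^{-2}|e^u|\geq3\delta/2\})$. These closed sets form a locally finite family and have disjoint connected collars in the $\Psi_j(\H_{>3})$, so $\Sigma'$ is connected. It meets $D(v_1,2\delta)$, and $f(\Sigma')\subset D(v_2,2\delta)$. Hence $\Sigma'\subset U_1$.

By Rouch\'e's theorem, for $\re v\geq\log\delta$ the equation $f(\Psi_j(u))=v_2+e^v$ has a solution
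\[
u=v-\log(\eta j^{-2})+O(\eta/\delta)
\]
depending continuously on $v$. We use it to lift a fixed curve in $U_2\setminus D(v_2,\delta)$ from $\partial D(v_2,\delta)$ to $a'$. The lift starts in $\Sigma'$. So it ends at a point $z_j=\Psi_j(u_j)\in U_1$ with $f(z_j)=a'$ and $u_j=2\log j+O(1)$. For $j\geq2$ we obtain, using \eqref{psi},
\begin{equation}\label{zj}
\log|z_j|=x_j+O(1)\quad\text{and}\quad|z_jf'(z_j)|\leq C(\log j)^{5/4}.
\end{equation}
Moreover, $v_1+\delta$ is joined to $z_j$ by a curve $\Gamma_j\subset U_1$ on which $\re z\geq A+\delta$.

Next, \eqref{erf} shows that
\[
\log\bigl(f_0(-\sqrt{-v})-v_1\bigr)=v-\tfrac12\log(-v)+O(1)
\]
for large $v$ in the upper half-plane, and that the derivative of this function tends to $1$. So on some half-plane $\{v\colon\im v>C\}$ there is a univalent function $\varphi$, with values in the left half-plane, such that $f_0(\varphi(v))=v_1+e^v$ and $\varphi(v)\sim-\sqrt{-v}$. Thus $f(\varphi(v))=v_1+e^v+O(\eta)$.

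For each integer $k\geq k_0$, with $k_0$ large, write $\Gamma_j$ in the form $v_1+e^v$ with $|\im v-2\pi k|<\pi/2$, and lift it as before. The lift starts at $\varphi(v_0)$, where $v_0=\log\delta+2\pi ik+O(\eta/\delta)$. The curve $\varphi(v_0-x)$, $x\geq0$, is mapped into $D(v_1,2\delta)$ by $f$ and ends up in $-\Sigma$. So the lift lies in $U_0$. Its endpoint $z_{jk}$ satisfies $f(z_{jk})=z_j$, and these endpoints are pairwise distinct. For $k_0\leq k\leq x_j$ we have
\[
|z_{jk}|^2\asymp x_j\quad\text{and}\quad|f'(z_{jk})|\asymp|f_0'(z_{jk})|\asymp|z_{jk}z_j| .
\]
With \eqref{zj} this gives $|g'(z_{jk})|\leq C|z_{jk}|(\log j)^{5/4}$, where $g=f^3$.

Each $z_{jk}$ equals $g_\nu(a)$ for some $\nu$. The hyperbolic density of $W$ near $\infty$ is comparable to $1/(|z|\log|z|)$. Together with Proposition~\ref{proper}(c) this yields
\[
\varrho(\nu)\geq\frac c{x_j(\log x_j)^3}\quad\text{and}\quad h_\nu\leq\log\log x_j+O(1).
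\]
For large $j$ there are at least $x_j/2$ values of $k$. Hence for $1<t<q$ and every $C$ there is $C'$ such that
\[
\sum_\nu\varrho(\nu)^te^{-Ch_\nu}\geq c\sum_{j\geq j_0}\frac{x_j^{1-t}}{(\log x_j)^{C'}}=\infty,
\]
because $x_j^{1-t}\asymp j^{-(t-1)/(q-1)}$. Lemma~\ref{la-crit} gives $\dim(\partial U_0\cap I(f))\geq q$, as required. \qed

\end{document}
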